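\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assertion}{Assertion}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Local bi-integrability of bi-Hamiltonian systems: \\ a criterion and the role of regularity}
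\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a vector field preserving a Poisson pencil, in particular any system $v=\cA\,df=\cB\,dg$, is locally bi-integrable if and only if it is tangent to the symplectic leaves of the regular brackets. Where it is not tangent, exactly one integral is missing. In the tangent case, independent integrals exist at every point where the rank and the Jordan type of the pencil, and the dimension spanned by the differentials of the Hamiltonians, are locally constant. This removes from the theorems of I.\,K.~Kozlov the assumption that the pencil stays regular after bi-Poisson reduction. That assumption turns out to be equivalent to the possibility of prescribing the bi-Lagrangian subspace spanned by the integrals. The results hold in the complex analytic case and in the real smooth case with arbitrary eigenvalues.
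\end{abstract}

\tableofcontents

\section{Introduction}

We work on a real $C^\infty$ manifold ($\bK=\bR$) or a complex manifold ($\bK=\bC$), denoted by $M$. Two compatible Poisson brackets $\cA,\cB$ on $M$ generate a \textbf{Poisson pencil}
\[
\cP=\{\cA_\alpha=\cA+\alpha\cB\}_{\alpha\in\bar\bK},\qquad \bar\bK=\bK\cup\{\infty\},\quad \cA_\infty=\cB .
\]
Put $\rk\cP(x)=\max_\alpha\rk\cA_\alpha(x)$. A bracket attaining this maximum is \textbf{regular} at $x$. Functions are in \textbf{bi-involution} if they commute w.r.t.\ $\cA$ and $\cB$. A subspace of $T_x^*M$ that is isotropic w.r.t.\ both brackets has dimension at most
\[
N=\dim M-\tfrac12\rk\cP(x),
\]
and it is \textbf{bi-Lagrangian} if its dimension equals $N$.

\begin{definition}
Let $\rk\cP$ be constant near $x_0$. A vector field is \textbf{bi-integrable at $x_0$} if near $x_0$ it has $N$ first integrals in bi-involution whose differentials are independent at $x_0$. It is \textbf{locally bi-integrable} if it is bi-integrable at a generic point.
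\end{definition}

The link between compatible brackets and integrability goes back to Magri \cite{Magri} and Gel'fand--Dorfman \cite{GD}. The question of bi-integrability appears in the problem list \cite{BIT}. I.\,K.~Kozlov proved that a system $v=\cA_\alpha dH_\alpha$, Hamiltonian w.r.t.\ all brackets of the pencil, is locally bi-integrable. The complex case and the case of real eigenvalues are in \cite{K1}, and the general real case is in \cite{K2}. These theorems have two kinds of restrictions.

\begin{enumerate}
\item \textit{Restrictions on the system.} Hamiltonians are required even for the singular brackets. This excludes, on every open subset of the plane, the field $v=\partial_y$ for the pencil $\cA_\alpha=(x+\alpha)\,\partial_x\wedge\partial_y$.

\item \textit{Restrictions on the point.} Let $\cF$ be the family of \textbf{standard integrals}: the local Casimir functions of regular brackets, the eigenvalues of the pencil (their real and imaginary parts if $\bK=\bR$), and the functions $H_\alpha$. In \cite[Theorem 5.1]{K1} and \cite[Theorem 1.2]{K2} it is extended to a complete family under three conditions near $x_0$:
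\begin{itemize}
\item[(R1)] the Jordan--Kronecker type of the pencil is constant;
\item[(R2)] the span $d\cF$ of the differentials has constant dimension;
\item[(R3)] the type is still constant after bi-Poisson reduction w.r.t.\ $d\cF$.
\end{itemize}
Under these conditions, \cite{K2} also shows that the differentials at $x_0$ can be made to span any bi-Lagrangian subspace containing $d\cF(x_0)$.
\end{enumerate}

We determine which of these restrictions are needed. A field $v$ \textbf{preserves the pencil} if $\Lie_v\cA=\Lie_v\cB=0$; any system $v=\cA\,df=\cB\,dg$ does so. We say that $v$ is \textbf{tangent to the pencil} at $x$ if
\[
v(x)\in\Img\cA_\alpha(x)\quad\text{for all $\alpha$ that are regular at $x$.}
\]
A point is \textbf{Jordan-regular} if near it the rank of the pencil and its \textbf{Jordan type} (the number of distinct eigenvalues and the sizes of the Jordan blocks of each of them) are constant. This follows from (R1), and a generic point is Jordan-regular.

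\begin{theorem}\label{T:Crit}
A vector field $v$ preserving $\cP$ is locally bi-integrable if and only if it is tangent to $\cP$ at a generic point. If $v$ is not tangent to $\cP$ at a Jordan-regular point $x_0$, then the maximal number of its independent integrals in bi-involution near $x_0$ is exactly $N-1$.
\end{theorem}

For $v=\cA\,df=\cB\,dg$ the necessity of tangency is \cite[Lemma 1.1]{K1}, and its sufficiency was announced without proof in \cite[Remark 1.1]{K1}. Our main result concerns an individual point. For a tangent field put
\[
\Delta_v(x)=\spn\{\xi\in T_x^*M \mid \cA_\alpha(x)\xi=v(x)\text{ for some $\alpha$ regular at $x$}\}.
\]
If $v$ preserves the pencil and the rank is locally constant, this is the span of the differentials of the local Hamiltonians of $v$ w.r.t.\ regular brackets. We write $\perp$ for the skew-orthogonal complement w.r.t.\ a regular bracket.

\begin{theorem}\label{T:Main}
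Let $x_0$ be Jordan-regular. Suppose that near $x_0$ the field $v$ preserves $\cP$ and is tangent to it, and that $\dim\Delta_v$ is constant.
\begin{enumerate}
\item The field $v$ is bi-integrable at $x_0$.
\item Every bi-Lagrangian subspace $L\subset T^*_{x_0}M$ annihilating $v(x_0)$ is spanned by the differentials of $N$ integrals in bi-involution if and only if the pencil induced on $\Delta_v^\perp/\Delta_v$ has constant Jordan type near $x_0$.
\end{enumerate}
\end{theorem}

Here $L$ need not contain the differentials of the eigenvalues. Taking $v=0$, we see that \textit{every bi-Lagrangian subspace at every Jordan-regular point is realized by functions in bi-involution}; compare the discussion of \cite[Problem 13]{BIT} in \cite{K2}. In the original setting of \cite{K1,K2}, where the eigenvalues are assumed finite, condition (R3) can be deleted from the existence statement.

\begin{theorem}\label{T:Stand}
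Let $v=\cA_\alpha dH_\alpha$ for all $\alpha\in\bar\bK$, let $x_0$ be Jordan-regular, and assume \textup{(R2)}. Then $v$ has integrals $g_1,\dots,g_N$ in bi-involution, independent at $x_0$, such that all standard integrals are functions of them. The span of the $dg_i(x_0)$ can be an arbitrary bi-Lagrangian subspace containing $d\cF(x_0)$ if and only if \textup{(R3)} holds.
\end{theorem}

The criterion also tells how many Hamiltonian structures are needed.

\begin{corollary}\label{C:Number}
Suppose that at a generic point all Kronecker blocks of $\cP$ have dimension at most $2k-1$. Then a vector field that is Hamiltonian w.r.t.\ $\cA_\alpha$ for $\max(2,k)$ distinct values of $\alpha$ is locally bi-integrable. For no $k\ge1$ can this number be lowered.
\end{corollary}

The first example below shows that the reduced type can jump. The other two show that neither regularity assumption of Theorem~\ref{T:Main} can be omitted.

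\begin{example}
On $\bK^6$ let
\[
\cA=\partial_{a_1}\wedge\partial_{b_1},\qquad
\cB=\partial_{a_0}\wedge\partial_{b_1}+\partial_{a_1}\wedge\partial_{b_0}+\partial_p\wedge\partial_q .
\]
For $H=a_0+pq$ the field $v=\cB\,dH=\partial_{b_1}-p\partial_p+q\partial_q$ preserves the pencil, and $\Delta_v=\spn\{dH\}$. The pencil on $\Delta_v^\perp/\Delta_v$ has two $2\times2$ blocks where $p=q=0$ and one $4\times4$ block elsewhere. Nevertheless, $H$, $b_0$, $pe^{b_1}$ are everywhere independent integrals in bi-involution.
\end{example}

\begin{example}\label{Ex:Product}
On $\bK^4$ let $\cA=\partial_{p_1}\wedge\partial_{q_1}$ and $\cB=\cA+\partial_{p_2}\wedge\partial_{q_2}$. The annihilator of a bi-Lagrangian subspace is a sum of two lines, one in each plane $(p_i,q_i)$. Hence, if it contains $v$, it contains both components $v_1,v_2$ of $v$. The nowhere vanishing field $v=\cB\,d(p_1+p_2q_2)$ preserves the pencil. It is not bi-integrable at the origin, because the direction of $v_2=q_2\partial_{q_2}-p_2\partial_{p_2}$ has no limit there. All points are Jordan-regular, but $\dim\Delta_v$ is not constant.
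\end{example}

\begin{example}
Keep the same $\cB$ and take $v=0$, so that $\Delta_v=0$. Let
\[
\cA=(q_1\partial_{q_1}-p_1\partial_{p_1})\wedge(q_2\partial_{q_2}-p_2\partial_{p_2}).
\]
The two factors commute and preserve $\cB$, so the brackets are compatible. Suppose that $L(x)$ is a continuous field of bi-Lagrangian subspaces near $0$. By homogeneity, $L(0)$ is isotropic w.r.t.\ all $\cA(x)$, i.e.\ w.r.t.\ all $u_1\wedge u_2$ with $u_i$ in the $i$-th plane. This forces $L(0)=\spn\{dp_i,dq_i\}$ for some $i$, which is not $\cB$-isotropic. So $v$ is not bi-integrable at $0$.
\end{example}

\begin{remark}
We follow the strategy of \cite{K1}: perform bi-Poisson reduction and adjoin eigenfunctions one at a time. The new ingredient is the choice of the eigenfunctions. It allows us to enlarge a subbundle with a singular reduction to one with a regular reduction (Theorem~\ref{T:Cyclic}). Our results are local. They do not settle the generalized argument shift conjecture \cite{BZ}, which asks for polynomials in bi-involution.
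\end{remark}

\subsection{Conventions}

In the complex case ``smooth'' means holomorphic. ``Generic'' refers to an open dense subset. Neighborhoods of $x_0$ are shrunk without mention. Passing to linear combinations of $\cA$ and $\cB$, we assume that $\cB$ is regular at $x_0$. The number $N$ is defined by the local rank; it agrees with that of \cite{K1} at a generic point whenever the maximal rank is attained on a dense set. If $\bK=\bR$ and an eigenvalue is not real, all spaces and functions attached to it are complexified. The conjugate eigenvalue is then treated simultaneously by conjugation.

\section{Linear algebra}

\subsection{Core and reducing subspaces}

Let $A,B$ be skew-symmetric forms on a space $V$, with $B$ regular. By the Jordan--Kronecker theorem \cite{Thompson}, over $\bC$ the pair is a direct sum of blocks of two kinds.
\begin{itemize}
\item A \textbf{Jordan block of length $n$} with eigenvalue $\lambda$ has dimension $2n$. On it $B$ is nondegenerate, and $B^{-1}A$ has two Jordan $\lambda$-cells of order $n$.
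\item A \textbf{Kronecker block} has a basis $e_1,\dots,e_{k-1},f_1,\dots,f_k$ whose only nonzero pairings are $A(e_i,f_i)=B(e_i,f_{i+1})=1$. On it the kernel of $A+\alpha B$ is spanned by
\begin{equation}\label{Eq:Kappa}
\kappa(\alpha)=\sum_{i=1}^k(-\alpha)^{k-i}f_i,\qquad \kappa(\infty)=f_1 .
\end{equation}
\end{itemize}

The \textbf{core} $K$ is the sum of the kernels of the regular forms. The following facts are standard consequences of the canonical form (see \cite[Section 2]{K1} and \cite{KGr}).

\begin{assertion}\label{A:Core}
\begin{enumerate}
\item The core is spanned by the vectors $f_i$ of all Kronecker blocks. It is also spanned by the kernels of $A+\alpha B$ for any $\dim V$ distinct regular values of $\alpha$.
\item The complement $K^\perp$ is the same for all $\alpha$, regular or not, and is the sum of $K$ and the Jordan blocks. Thus $B$ is nondegenerate on $K^\perp/K$, and there $A=B(P\,\cdot,\cdot)$ for a self-adjoint operator $P$.
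\item A subspace $L$ is bi-Lagrangian if and only if $K\subset L\subset K^\perp$ and $L/K$ is Lagrangian and $P$-invariant.
\end{enumerate}
\end{assertion}

\begin{definition}
A subspace $\Delta$ is \textbf{reducing} if $K\subset\Delta\subset K^\perp$ and $\Delta/K$ is isotropic and $P$-invariant.
\end{definition}

These are the admissible bi-isotropic subspaces of \cite{K1} that contain the core. For such $\Delta$ the complement $\Delta^\perp$ is the same for all regular forms. The space $E=\Delta^\perp/\Delta$ is symplectic and carries the induced operator $P$. It is the orthogonal sum of the generalized eigenspaces $E_\lambda$, and an invariant subspace $C\subset E$ is the sum of the spaces $C_\lambda=C\cap E_\lambda$.

An invariant subspace is \textbf{cyclic} if it is spanned by $\eta,P\eta,P^2\eta,\dots$ for some $\eta$. Cyclic subspaces are isotropic, since all forms $B(P^k\cdot,\cdot)$ are skew-symmetric.

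\subsection{The case of one eigenvalue}\label{S:One}

Let $Q$ be a nilpotent self-adjoint operator on a real or complex symplectic space $(E,\omega)$. Later this will be $P-\lambda$ on $E_\lambda$. The \textbf{type} of $E$ is the list of lengths of its blocks; it is determined by the ranks of the powers of $Q$. Let $m$ be the largest length, and put
\[
\sigma_k=\omega(Q^k\cdot,\cdot),\qquad S_k=\Ker Q\cap\Img Q^k .
\]
Then $(\Ker Q^k)^\perp=\Img Q^k$, and $\dim S_k$ is twice the number of blocks of length greater than $k$. In particular, $S_{m-1}\neq0=S_m$.

\begin{assertion}\label{A:Type}
Let $I\subset E$ be invariant and isotropic.
\begin{enumerate}
\item If $I$ is spanned by $e\in S_k\setminus S_{k+1}$, then the type of $I^\perp/I$ is obtained by replacing one length $k+1$ with $k$.
\item If $I$ is cyclic of dimension $m$, then the type of $I^\perp/I$ is obtained by deleting one length $m$.
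\item Suppose that $Q^ku_1,\dots,Q^ku_d$ are independent vectors of $I$ and that all $\sigma_k(u_i,u_j)=0$. Then the rank of $Q^k$ on $I^\perp/I$ is at most $\rk Q^k-2d$.
\end{enumerate}
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{A:Type}]
The rank of $Q^j$ on $I^\perp/I$ equals the rank of the restriction of $\sigma_j$ to $I^\perp$.
\begin{enumerate}
\item Restriction to the hyperplane $e^\perp$ lowers the rank of $\sigma_j$ by $2$ if $\Ker Q^j\subset e^\perp$, and preserves it otherwise. The inclusion means that $e\in\Img Q^j$, i.e.\ that $j\le k$.
\item Let $\eta$ generate $I$, and choose $\zeta$ with $\omega(Q^{m-1}\eta,\zeta)\ne0$. The matrix $\omega(Q^i\eta,Q^j\zeta)$, $0\le i,j<m$, is anti-triangular and invertible. So $\eta$ and $\zeta$ generate a symplectic subspace $J$, which is one block of length $m$. Since $I$ is Lagrangian in $J$, we get $I^\perp/I\cong J^\perp$.
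\item The $u_i$ span a $d$-dimensional isotropic subspace of the symplectic space $(E/\Ker Q^k,\sigma_k)$. On its orthogonal complement $\sigma_k$ has rank $\rk Q^k-2d$, and the image of $I^\perp$ lies in this complement. \qedhere
\end{enumerate}
\end{proof}

\begin{definition}
The type is \textbf{exceptional} if $m\ge2$, there is exactly one block of length $m$, and there is at least one block of length $m-1$.
\end{definition}

\begin{assertion}\label{A:Exc}
If the type is exceptional, then every invariant Lagrangian subspace $L$ contains a vector of $\Ker Q$ outside $S_{m-1}$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{A:Exc}]
We have $\dim L\ge2m-1$ and $\dim S_{m-1}=2$. Suppose that $L\cap\Ker Q\subset S_{m-1}$. Then $Q|_L$ has one or two Jordan cells. If it has one, then $\dim L\le m$. If it has two, then $L\supset S_{m-1}=\Img Q^{m-1}$, so $L\subset\Ker Q^{m-1}$ and $\dim L\le2m-2$. Both cases are impossible.
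\end{proof}

The number $\sum jn_j$ in the next proof is the dimension of the bi-Lagrangian Grassmannian found in \cite{KGr}.

\begin{assertion}\label{A:Family}
Let $(E(x),\omega(x),Q(x))$ depend continuously on $x$. Suppose that every invariant Lagrangian subspace of $E(x_0)$ extends to a continuous family of such subspaces near $x_0$. Then the type is constant near $x_0$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{A:Family}]
By the block decomposition, $E(x_0)$ is a direct sum of two invariant Lagrangian subspaces. Extending them, we get $E(x)=L_0(x)\oplus L_1(x)$. Since $L_1$ is dual to $L_0$, the type of $E(x)$ is the list $n_1(x)\ge n_2(x)\ge\dots$ of orders of the Jordan cells of $Q$ on $L_0(x)$.

The graph of a map $\varphi\colon L_0\to L_1$ is invariant and Lagrangian if and only if the form $b(u,u')=\omega(u,\varphi u')$ is symmetric and satisfies $b(Qu,u')=b(u,Qu')$. Such forms make up a vector space of dimension
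\[
\delta(x)=\sum_{i\le j}\min(n_i,n_j)=\sum_j jn_j=\sum_{s\ge0}\bigl(\dim L_0-n_1-\dots-n_s\bigr).
\]
By assumption, a basis of this space at $x_0$ extends continuously, so $\delta(x)\ge\delta(x_0)$ near $x_0$. On the other hand, $n_1+\dots+n_s$ is the largest dimension of an invariant subspace of $L_0$ generated by $s$ vectors. Near $x_0$ it is therefore at least its value at $x_0$. Hence all these sums are constant.
\end{proof}

\section{Poisson pencils}

\subsection{Core distribution}

A subbundle of $T^*M$ is \textbf{integrable} if it is locally spanned by differentials of functions. Thus $v$ is bi-integrable at $x_0$ if and only if it is annihilated by an integrable bi-Lagrangian subbundle near $x_0$.

Near a Jordan-regular point the cores form an integrable subbundle $\cK$. Indeed, their dimension is determined by the rank and the Jordan type. By Assertion~\ref{A:Core} they are spanned by the differentials of Casimir functions of finitely many brackets of constant rank. The eigenvalues have constant multiplicities, so they are smooth, and so are the spectral projectors of $P$ on $\cK^\perp/\cK$.

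\subsection{Pencils with common Casimirs}\label{S:Common}

Suppose that independent functions $z=(z_1,z_2,\dots)$ are Casimir functions of all brackets, and that $\cB$ is nondegenerate on the leaves $z=\mathrm{const}$. In this subsection all vector fields, forms and differentials are taken along the leaves.

Put $X_f=\cB\,df$, and let $\omega$ be the symplectic form with $\omega(X_f,\cdot)=df$. The map $df\mapsto X_f$ turns $P$ into the recursion operator $\cA\cB^{-1}$. For large $\alpha$ the symplectic form of $\cA_\alpha$ is $\omega((P+\alpha)^{-1}\cdot,\cdot)$. Expanding it in $1/\alpha$, we see that
\begin{equation}\label{Eq:Closed}
\text{all forms }\omega(P^k\cdot,\cdot),\ k\ge0,\text{ are closed.}
\end{equation}
We also use the classical fact \cite{GD,MM} that $P$ is a Nijenhuis operator:
\begin{equation}\label{Eq:Nij}
\Lie_{PY}P=P\,\Lie_YP\quad\text{for all vector fields }Y.
\end{equation}

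Assume that the Jordan type is constant. Fix an eigenvalue $\lambda$ and let $m$ be the largest length of its blocks. Put $Q=P-\lambda$, acting on the whole tangent space of a leaf, and define $\sigma_k$ and $S_k\subset E_\lambda$ as in Section~\ref{S:One}. We call $\lambda$ exceptional if the type of $E_\lambda$ is exceptional. Consider the subbundles
\[
D_k=S_k^\perp=\Img Q+\Ker Q^k=\{Y\mid Q^kY\in\Img Q^{k+1}\},\qquad 0\le k\le m-1 .
\]

For nondegenerate pencils, the uniqueness of the longest block in the next lemma is due to Turiel \cite{Turiel}, and the integrability of distributions such as $D_k$ was determined in \cite{KInv}. We need these facts with parameters and at critical points of $\lambda$, so we prove them directly.

\begin{lemma}\label{L:Eigen}
The field $X_\lambda$ is a section of $S_{m-1}$. It vanishes identically if there is more than one block of length $m$.
\end{lemma}

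\begin{proof}[Proof of Lemma~\ref{L:Eigen}]
Let $q(t)=\prod_\mu(t-\mu)^{m_\mu}$ be the minimal polynomial of $P$, and let $R_\mu$ be the value of the polynomial $q(t)/(t-\mu)$ at $P$. The operator $R_\mu$ vanishes on all generalized eigenspaces except $E_\mu$, and $\Img R_\lambda=S_{m-1}$. Differentiating the identity $\omega(q(P)\cdot,\cdot)=0$ and using \eqref{Eq:Closed}, we get
\[
\sum_\mu m_\mu\,d\mu\wedge\omega(R_\mu\cdot,\cdot)=0 .
\]
Contract this with $Y,Y'\in E_\lambda$. Only the term $\mu=\lambda$ survives, and it gives
\[
\omega(R_\lambda Y,Y')\,X_\lambda=d\lambda(Y')\,R_\lambda Y-d\lambda(Y)\,R_\lambda Y' .
\]
Choosing $\omega(R_\lambda Y,Y')\ne0$, we obtain $X_\lambda\in S_{m-1}$. If $X_\lambda\ne0$ at some point, choose $Y'$ with $d\lambda(Y')=1$. Then $\Img R_\lambda$ is spanned by $X_\lambda$ and $R_\lambda Y'$, so $\dim S_{m-1}=2$.
\end{proof}

\begin{lemma}\label{L:Invol}
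\begin{enumerate}
\item The subbundle $D_k$ is involutive for $k\le m-2$, and also for $k=m-1$ if $\lambda$ is not exceptional.
\item If $\lambda$ is exceptional, then $[D_{m-2},D_{m-1}]\subset D_{m-1}$, and $D_{m-1}$ is involutive on any open set where $X_\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Invol}]
By Lemma~\ref{L:Eigen}, $d\lambda$ vanishes on every $D_k$. In particular, $d\lambda\circ Q=0$, which gives $\Lie_{\lambda Y}P=\lambda\Lie_YP+QY\otimes d\lambda$. Subtracting this from \eqref{Eq:Nij} and iterating, we get
\begin{equation}\label{Eq:Iter}
\Lie_{Q^kY}P=Q^k\Lie_YP-k\,Q^kY\otimes d\lambda .
\end{equation}
Note that $\Lie_YQ=\Lie_YP$ for sections $Y$ of $D_k$. There are three kinds of commutators.

\begin{itemize}
\item \textit{Two sections of $\Img Q$.} By \eqref{Eq:Iter},
\[
[QY,QZ]=(\Lie_{QY}P)Z+Q[QY,Z]\in\Img Q .
\]
This settles the case $k=0$.

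\item \textit{A section $Y$ of $\Ker Q^k$ and a section of $\Img Q$.} Now \eqref{Eq:Iter} gives $Q^k\Lie_YP=0$. Hence $Q^k[Y,QZ]=Q^{k+1}[Y,Z]$, and so $[Y,QZ]\in D_k$.

\item \textit{Two sections $Y,Y'$ of $\Ker Q^k$, $k\ge1$.} By \eqref{Eq:Closed} we have $d\sigma_k=-k\,d\lambda\wedge\sigma_{k-1}$. Evaluate this on $Y,Y',Z$. The left side is $-\sigma_k([Y,Y'],Z)$, and the right side is $-k\,\sigma_{k-1}(Y,Y')\,d\lambda(Z)$. Thus
\begin{equation}\label{Eq:Curv}
Q^k[Y,Y']=k\,\sigma_{k-1}(Y,Y')\,X_\lambda .
\end{equation}
\end{itemize}

If $k\le m-2$, then $X_\lambda\in\Img Q^{k+1}$, so $[Y,Y']\in D_k$. For $k=m-1\geq 1$ the right side of \eqref{Eq:Curv} vanishes in each of the following cases:
\begin{itemize}
\item $X_\lambda=0$, which always holds if there are several blocks of length $m$;
\item there is no block of length $m-1$, since then $Q^{m-2}Y\in S_{m-2}=S_{m-1}$ is orthogonal to $Y'$;
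\item $Y\in\Ker Q^{m-2}$.
\end{itemize}
These cases cover the remaining claims.
\end{proof}

\section{Bi-Poisson reduction}

From now on $x_0$ is Jordan-regular. Let $\Delta$ be an integrable reducing subbundle near $x_0$, and let $E=\Delta^\perp/\Delta$. For a function $g$ with $dg\in\Delta^\perp$ we denote by $[dg]$ the corresponding section of $E$.

\subsection{Reduction theorem}

\begin{theorem}[{Kozlov \cite[Theorem 4.3]{K1}}]\label{T:Red}
Near $x_0$ there is a submersion $\pi\colon M\to M'$ with $\pi^*T^*M'=\Delta^\perp$. The pencil descends to a pencil with common Casimirs on $M'$, and $\pi^*$ identifies the cotangent spaces of its leaves with the fibers of $E$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:Red}]
We recall the argument. Let $\Delta=\spn\{dz_i\}$. The fields $\cB\,dz_i$ commute, and their span has constant dimension because $\Ker\cB\subset\Delta$. Let $M'$ be the local space of their orbits. For every regular $\alpha$, the functions on $M'$ are exactly the functions that $\cA_\alpha$-commute with all $z_i$. By the Jacobi identity they are closed under these brackets, and hence under the whole pencil. The $z_i$ become common Casimir functions, and $\cB$ is nondegenerate on $\Delta^\perp/\Delta$.
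\end{proof}

\begin{definition}
An integrable reducing subbundle $\Delta$ is \textbf{regular} if $E$ has constant Jordan type near $x_0$.
\end{definition}

For example, $\cK$ is regular, and (R3) says that $d\cF$ is regular.

\subsection{Eigenfunctions}

\begin{lemma}\label{L:Func}
Let $\Delta$ be regular, let $\lambda$ be an eigenvalue of $P$ on $E$, and let $e\in S_k(x_0)$, where $0\le k\le m-1$.
\begin{enumerate}
\item We have $d\lambda\in\Delta^\perp$ and $[d\lambda]\in S_{m-1}$.
\item If $k\le m-2$ or $\lambda$ is not exceptional, then there is a function $g$ such that $dg\in\Delta^\perp$, $[dg]\in S_k$ near $x_0$, and $[dg](x_0)=e$.
\item If $k=m-1$ and $\lambda$ is exceptional, then there is a function $g$ such that $dg\in\Delta^\perp$, $[dg]\in S_{m-2}$ near $x_0$, and $[dg](x_0)=e$. Moreover, $[dg]\in S_{m-1}$ outside the closure of the set $\{[d\lambda]\ne0\}$.
\end{enumerate}
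\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Func}]
By Theorem~\ref{T:Red} we may work on $M'$, in the setting of Section~\ref{S:Common}. The first claim is then Lemma~\ref{L:Eigen}. The condition $[dg]\in S_k$ means that $g$ is a first integral of $D_k$.

Suppose that $D_k$ is involutive. Then there are local coordinates $(w,t,z)$, centered at $x_0$, in which $D_k$ is the common kernel of the $dw_i$ and the $dz_j$. If $\lambda$ takes values in $\bK$, this is the Frobenius theorem.

If $\bK=\bR$ and $\lambda$ is not real, we use Nirenberg's theorem \cite{Nir}: if $D$ and $D+\bar D$ are involutive subbundles of the complexified tangent bundle, then $D=\spn\{\partial_{\bar w_i},\partial_{t_j}\}$ in suitable local coordinates, with $w$ complex and $t,z$ real. It applies because $D_k$ contains $E_\mu$ for all $\mu\ne\lambda$, so that $D_k+\bar D_k$ is the complexified tangent bundle of the leaves. In this case the first integrals of $D_k$ are the functions of $(w,z)$ that are holomorphic in $w$.

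In both cases the $[dw_i]$ form a frame of $S_k$. Together with Lemma~\ref{L:Invol}, this proves the second claim. The third claim takes two steps.

\begin{enumerate}
\item \textit{The subbundle $D_{m-1}$ descends to the space of first integrals of $D_{m-2}$.} Take the above coordinates for $D_{m-2}$, with $w=(w_1,\dots,w_s)$. The subbundle $D_{m-1}$ has codimension $2$ along the leaves. After renumbering the $w_i$, it is spanned by $D_{m-2}$ and by fields
\[
Y_a=\partial_{w_a}+c_a\,\partial_{w_{s-1}}+c'_a\,\partial_{w_s},\qquad a=1,\dots,s-2 .
\]
Since $[D_{m-2},D_{m-1}]\subset D_{m-1}$, the coefficients $c_a,c_a'$ are first integrals of $D_{m-2}$. So the $Y_a$ are vector fields in $w$ depending on the parameter $z$, and they are holomorphic if $w$ is complex. Also, $\lambda=\lambda(w,z)$ and $Y_a\lambda=0$.

\item \textit{Construction of $g$.} Let $\phi^a$ be the flow of $Y_a$, with complex time if $w$ is complex. For each $z$ introduce new coordinates $(\tau,y)$ by
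\[
w=\phi^1_{\tau_1}\circ\dots\circ\phi^{s-2}_{\tau_{s-2}}(0,\dots,0,y_1,y_2).
\]
The functions $y_1,y_2$ are first integrals of $D_{m-2}$. At $x_0$ we have $\partial_{\tau_a}=Y_a$, so $[dy_1],[dy_2]$ form a basis of $S_{m-1}(x_0)$.

The flows preserve $\lambda$ and $z$. Hence they preserve the set $\{[d\lambda]\ne0\}$ and the complement $W$ of its closure. Therefore a level set of $(y,z)$ that meets $W$ lies in $W$. On $W$ the subbundle $D_{m-1}$ is involutive, so such a level set is an integral manifold of the fields $Y_a$. Thus $y_1,y_2$ are first integrals of $D_{m-1}$ on $W$. We take for $g$ a suitable linear combination of them. \qedhere
\end{enumerate}
\end{proof}

To \textbf{adjoin} a function $g$ to $\Delta$ means to add $dg$ to it, or the real and imaginary parts of $dg$ if $\bK=\bR$ and $\lambda$ is not real. If $[dg]$ is a nowhere vanishing eigenvector with eigenvalue $\lambda$, the result is again an integrable reducing subbundle. Only the component $E_\lambda$ (and, in the real case, its conjugate) changes. Assertion~\ref{A:Type}(1) gives the following.

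\begin{assertion}\label{A:Adjoin}
If $\Delta$ is regular and $[dg]$ is a section of $S_k$ with $[dg](x_0)\notin S_{k+1}$, then adjoining $g$ to $\Delta$ gives a regular subbundle.
\end{assertion}

\section{Main theorems}

We prove two extension theorems for an integrable reducing subbundle $\Delta$ near a Jordan-regular point $x_0$. Then we apply them to $\Delta_v$ and $d\cF$.

\begin{theorem}\label{T:Real}
The following conditions are equivalent:
\begin{enumerate}
\item $\Delta$ is regular;
\item every bi-Lagrangian subspace $L\supset\Delta(x_0)$ is the fiber at $x_0$ of an integrable bi-Lagrangian subbundle containing $\Delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:Cyclic}
Let $C=\Delta/\cK$. Suppose that for every eigenvalue $\lambda$ with $C_\lambda\ne0$
\begin{equation}\label{Eq:Cyc}
[d\lambda]\in C_\lambda\ \text{ near }x_0,\qquad C_\lambda/\spn\{[d\lambda]\}\ \text{ is cyclic at }x_0,
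\end{equation}
where $[d\lambda]$ is taken in $\cK^\perp/\cK$. Then near $x_0$ the subbundle $\Delta$ is contained in a regular subbundle, and hence in an integrable bi-Lagrangian one.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:Real}}

Let $\Delta$ be regular. We use induction on the rank of $E=\Delta^\perp/\Delta$. If $E=0$, then $\Delta$ is bi-Lagrangian. Otherwise take an eigenvalue $\lambda$, and let $L_\lambda$ be the $\lambda$-component of $L/\Delta(x_0)$. Let $k$ be the largest number such that $L_\lambda\cap\Ker Q\subset S_k$, and choose a vector $e$ of this intersection outside $S_{k+1}$.

If $k=m-1$, then $\lambda$ is not exceptional by Assertion~\ref{A:Exc}. So Lemma~\ref{L:Func}(2) applies in all cases and gives a function $g$. Adjoining $g$ produces a larger regular subbundle by Assertion~\ref{A:Adjoin}. Its fiber at $x_0$ still lies in $L$, and the induction hypothesis applies.

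Conversely, assume the second condition. Since $x_0$ is Jordan-regular, $E$ is a sum of smooth subbundles $E_\lambda$. Every invariant Lagrangian subspace of $E_\lambda(x_0)$ equals $L_\lambda$ for some bi-Lagrangian $L\supset\Delta(x_0)$, so it extends to a continuous family. By Assertion~\ref{A:Family} the type of $E_\lambda$ is constant near $x_0$. \qed

\subsection{Proof of Theorem~\ref{T:Cyclic}}

We successively enlarge a pair of integrable reducing subbundles $\Gamma\subset\Delta$ in which $\Gamma$ is regular. Initially $\Gamma=\cK$. In this proof
\[
E=\Gamma^\perp/\Gamma,\qquad C=\Delta/\Gamma\subset E,
\]
and the symbols $[dg]$, $m$, $S_k$ refer to $E$.

Call an eigenvalue $\lambda$ \textbf{settled} if $(C_\lambda^\perp\cap E_\lambda)/C_\lambda$ has constant type near $x_0$. This holds, for example, if $C_\lambda=0$. If all eigenvalues are settled, then $\Delta$ is regular, and Theorem~\ref{T:Real} finishes the proof.

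We maintain \eqref{Eq:Cyc} for all unsettled eigenvalues. Let $\lambda$ be one of them. In each of the three cases below we either lower the rank of $E$ or settle $\lambda$. The components of the other eigenvalues, apart from the conjugate one, do not change. Hence the process terminates.

\medskip\noindent\textit{Case 1: $[d\lambda](x_0)\ne0$.} Adjoin $\lambda$ to $\Gamma$. The result is regular by Lemma~\ref{L:Func}(1) and Assertion~\ref{A:Adjoin}, and it lies in $\Delta$. The new $C_\lambda$ is cyclic at $x_0$ and the new $[d\lambda]$ is zero, so \eqref{Eq:Cyc} persists.

\medskip
In the remaining cases $[d\lambda](x_0)=0$, so $C_\lambda(x_0)$ is cyclic. Then near $x_0$ the bundle $C_\lambda$ has a frame $\eta,Q\eta,\dots,Q^{r-1}\eta$, and
\[
C_\lambda\subset\Ker Q^r,\qquad \ell:=C_\lambda\cap\Ker Q=\spn\{Q^{r-1}\eta\}.
\]
If $r=m$, then $\lambda$ would be settled by Assertion~\ref{A:Type}(2). Thus $1\le r\le m-1$.

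\medskip\noindent\textit{Case 2: $\lambda$ is not exceptional, or $r\le m-2$.} Put $k=m-1$ if $\lambda$ is not exceptional, and $k=m-2$ otherwise. In both situations $k\ge r$ and $\dim S_k-\dim S_{k+1}\ge2$. Choose $e\in S_k(x_0)$ outside $S_{k+1}\cup\ell$, and take $g$ from Lemma~\ref{L:Func}(2).

The section $[dg]\in\Img Q^k$ is orthogonal to $C_\lambda\subset\Ker Q^k$, and hence to $C$. Near $x_0$ it does not belong to $C$. So we can adjoin $g$ to both $\Gamma$ and $\Delta$. The new $\Gamma$ is regular by Assertion~\ref{A:Adjoin}. The old $C_\lambda$ projects isomorphically onto the new one, so \eqref{Eq:Cyc} persists.

\medskip\noindent\textit{Case 3: $\lambda$ is exceptional and $r=m-1$.} Choose $e\in S_{m-1}(x_0)$ outside $\ell$, and take $g$ from Lemma~\ref{L:Func}(3). We show that adjoining $g$ to $\Delta$ alone settles $\lambda$. All complements and ranks below are taken in $E_\lambda$.

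\begin{enumerate}
\item \textit{At each point near $x_0$, either $\ell\subset S_{m-1}$ or $[dg]\in S_{m-1}$.} Where $[d\lambda]\ne0$, this vector lies in $C_\lambda\cap S_{m-1}$, so it spans $\ell$. By continuity $\ell\subset S_{m-1}$ on the closure of this set. Outside the closure we have $[dg]\in S_{m-1}$.

\item \textit{The section $[dg]$ is orthogonal to $C_\lambda$.} If $[dg]\in S_{m-1}$, this follows from $C_\lambda\subset\Ker Q^{m-1}$. If $\ell\subset S_{m-1}$, then $Q^{m-2}\eta\in\Img Q^{m-1}$. Hence
\[
C_\lambda\subset\Img Q+\Ker Q^{m-2}=S_{m-2}^\perp,
\]
while $[dg]\in S_{m-2}$. So we can adjoin $g$ to $\Delta$. This replaces $C_\lambda$ with $I=C_\lambda\oplus\spn\{[dg]\}$.

\item \textit{For $0\le k\le m-1$ the rank $\rho_k$ of $Q^k$ on $I^\perp/I$ satisfies}
\begin{equation}\label{Eq:Rho}
\rho_k\le\rk Q^k-2(m-k).
\end{equation}
For $k\le m-2$ apply Assertion~\ref{A:Type}(3) to the $m-k$ vectors
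\[
\eta,\ Q\eta,\ \dots,\ Q^{m-2-k}\eta,\ u,\qquad\text{where } Q^ku=[dg].
\]
They are pairwise $\sigma_k$-orthogonal by the previous step and the isotropy of $C_\lambda$. For $k=m-1$ apply it to a single vector, using that $I\cap\Img Q^{m-1}\ne0$ by the first step.

\item \textit{At $x_0$ the inequalities \eqref{Eq:Rho} are equalities.} Reduce first by $e$. By Assertion~\ref{A:Type}(1), the only length $m$ becomes $m-1$. The image of $C_\lambda$ is cyclic of dimension $m-1$, which is now the largest length. By Assertion~\ref{A:Type}(2), reduction by this image deletes one length $m-1$. Altogether we have deleted the length $m$, which lowers $\rk Q^k$ by $2(m-k)$.
\end{enumerate}

The ranks $\rho_k$ are lower semicontinuous, and the right side of \eqref{Eq:Rho} is constant. Hence all $\rho_k$ are constant near $x_0$, and $\lambda$ is settled. \qed

\subsection{Hamiltonians and standard integrals}

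\begin{lemma}\label{L:Dv}
Under the assumptions of Theorem~\ref{T:Main}, $\Delta_v$ is an integrable reducing subbundle satisfying the condition of Theorem~\ref{T:Cyclic}. A bi-Lagrangian subspace at a point $x$ near $x_0$ annihilates $v(x)$ if and only if it contains $\Delta_v(x)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Dv}]
The last claim holds because a bi-Lagrangian subspace is its own complement w.r.t.\ every regular bracket. The rest takes two steps.

\begin{enumerate}
\item \textit{The subbundle $\Delta_v$ is integrable and reducing.} Let $\alpha$ be regular at $x_0$. Then $\cA_\alpha$ has constant rank near $x_0$, and $v$ preserves it and is tangent to its symplectic leaves. By the Poincar\'e lemma with parameters, $v=\cA_\alpha dH_\alpha$ near $x_0$. Tangency means that $v$ annihilates $\cK$, so $dH_\alpha\in\cK^\perp$. Put $H=H_\infty$ and $\eta=[dH]\in\cK^\perp/\cK$. For finite $\alpha$ we have
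\begin{equation}\label{Eq:Res}
(P+\alpha)[dH_\alpha]=\eta .
\end{equation}
The same relation holds for any covector $\xi$ with $\cA_\alpha\xi=v$. For any $\dim M$ distinct finite regular values of $\alpha$, the vectors $(P+\alpha)^{-1}\eta$ span the cyclic subspace generated by $\eta$. Hence $C=\Delta_v/\cK$ is this cyclic subspace, and $\Delta_v$ is reducing. It has constant dimension and is spanned by $\cK$ and finitely many $dH_\alpha$, so it is integrable.

\item \textit{If $C_\lambda\ne0$, then $[d\lambda]\in C_\lambda$.} Perform the reduction w.r.t.\ $\cK$. The field $v$ projects to $X_H$, which therefore preserves the reduced pencil. By \eqref{Eq:Closed} and Cartan's formula, the forms $\omega(P^kX_H,\cdot)$ are closed along the leaves.

The numbers $r_\mu=\dim C_\mu$ are constant, and $p(P)X_H=0$ for $p(t)=\prod_\mu(t-\mu)^{r_\mu}$. Differentiating the identity $\omega(p(P)X_H,\cdot)=0$ and raising the indices, we get
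\[
\sum_{\mu:\ r_\mu>0}r_\mu\,X_\mu\wedge p_\mu(P)X_H=0,\qquad p_\mu(t)=\frac{p(t)}{t-\mu}.
\]
By Lemma~\ref{L:Eigen} the term with index $\mu$ lies in $\Lambda^2E_\mu$, so each term vanishes. Thus $X_\lambda$ is a multiple of the nonzero vector $p_\lambda(P)X_H\in C_\lambda$. \qedhere
\end{enumerate}
\end{proof}

That $d\cF$ is reducing was shown in \cite{K1,K2}. We obtain this again while checking \eqref{Eq:Cyc}.

\begin{lemma}\label{L:dF}
Under the assumptions of Theorem~\ref{T:Stand}, $d\cF$ is an integrable reducing subbundle satisfying the condition of Theorem~\ref{T:Cyclic}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:dF}]
Integrability follows from (R2). By Assertion~\ref{A:Core}(2), $dH_\alpha\in\cK^\perp$ for all $\alpha$, and \eqref{Eq:Res} holds for all finite $\alpha$, including the singular ones.

Fix a point $x$ and let $U$ be the span of all $[dH_\alpha](x)$. It contains the cyclic subspace generated by $\eta$, so it is $P$-invariant by \eqref{Eq:Res}. By the same relation, $U_\lambda$ is generated by the $\lambda$-component of one vector. If $\lambda(x)\in\bK$, this vector is $[dH_\alpha]$ with $\alpha=-\lambda(x)$; otherwise it is $\eta$. So $U_\lambda$ is cyclic, and
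\[
(d\cF/\cK)_\lambda=U_\lambda+\spn\{[d\lambda]\}.
\]

It remains to check that the eigenvector $[d\lambda]$ is orthogonal to $U$. The flow of $v$ preserves the pencil and hence its eigenvalues, so $\cB(dH,d\lambda)=0$. By \eqref{Eq:Res} we get $(\lambda+\alpha)\,\cB(dH_\alpha,d\lambda)=0$. Near a point where $d\lambda\ne0$, the first factor is nonzero on a dense set. Hence $\cB(dH_\alpha,d\lambda)=0$ everywhere.
\end{proof}

\subsection{Proofs of the results stated in the introduction}

\begin{proof}[Proof of Theorems~\ref{T:Main} and \ref{T:Stand}]
By Lemmas~\ref{L:Dv} and \ref{L:dF}, Theorems~\ref{T:Cyclic} and \ref{T:Real} apply to $\Delta=\Delta_v$ and $\Delta=d\cF$ respectively. A bi-Lagrangian subbundle annihilates $v$ exactly when it contains $\Delta_v$, and $\Delta_v\subset d\cF$. So Theorem~\ref{T:Cyclic} gives the existence of the integrals, and Theorem~\ref{T:Real} gives the two equivalences.
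\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Crit}]
Suppose that $v$ is not tangent to $\cP$ at a Jordan-regular point $x_0$. Then $v(h)\ne0$ near $x_0$ for some Casimir function $h$ of a regular bracket. Every bi-Lagrangian subspace contains $dh$, so $v$ is not bi-integrable at any point near $x_0$.

By Theorem~\ref{T:Real} with $\Delta=\cK$, there are independent functions $g_1,\dots,g_{N-1},h$ in bi-involution. The hypersurface $\Sigma=\{h=h(x_0)\}$ is transversal to $v$. Let $\hat g_i$ be the first integral of $v$ that equals $g_i$ on $\Sigma$. On $\Sigma$ the difference $d\hat g_i-dg_i$ is a multiple of $dh$. Hence the $\hat g_i$ are independent, and their brackets vanish on $\Sigma$. Since $v$ preserves the pencil, these brackets are first integrals of $v$, so they vanish near $x_0$. This gives $N-1$ integrals in bi-involution.

Now, a locally bi-integrable field is tangent to $\cP$ at all Jordan-regular points by the first paragraph. Conversely, let $v$ be tangent to $\cP$ on an open dense set. On the Jordan-regular part of this set $\dim\Delta_v$ is lower semicontinuous, so it is locally constant near a generic point. There Theorem~\ref{T:Main} applies.
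\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Number}]
The field $v$ preserves two brackets of the pencil and hence all of them. Take a generic point and a Kronecker block at it. By \eqref{Eq:Kappa}, $\langle v,\kappa(\alpha)\rangle$ is a binary form of degree at most $k-1$ in the homogeneous coordinates of $\alpha$. It vanishes whenever $v\in\Img\cA_\alpha$, so it has $k$ distinct zeros and vanishes identically. Thus $v$ annihilates the core, i.e.\ it is tangent to $\cP$, and Theorem~\ref{T:Crit} applies.

For sharpness with $k\ge2$, we extend \cite[Example 1.1]{K1}. Take the constant pencil formed by one Kronecker block of dimension $2k-1$. Choose a constant field $v$ for which $\langle v,\kappa(\alpha)\rangle$ has exactly $k-1$ distinct roots in $\bK$. For each root, $v$ has a linear Hamiltonian w.r.t.\ $\cA_\alpha$. But $v$ is nowhere tangent to the pencil.

For $k=1$, take the pencil of Example~\ref{Ex:Product} and $v=\cB\,d(p_1+p_2+q_1q_2)$. Its components are $v_1=\partial_{q_1}-q_2\partial_{p_1}$ and $v_2=\partial_{q_2}-q_1\partial_{p_2}$. If $v$ were bi-integrable, they would span the tangent planes of a foliation. However, $[v_1,v_2]=\partial_{p_1}-\partial_{p_2}$ is nowhere in their span.
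\end{proof}

\end{document}
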